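\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.5cm,top=3cm,right=3.5cm,bottom=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wedge}{\mathsf{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}\newtheorem{obs}[teo]{Remark}

\begin{document}

\title{\textbf{A short proof of Oreg\'on-Reyes's inequality\\ about matrix products}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oreg\'on-Reyes bounded the norm of a long product of $d\times d$ matrices over a local field in terms of the spectral radii of its consecutive subproducts. His proof goes through an effective Nullstellensatz. We give a direct proof, which consists of two determinant expansions and an induction. It applies to products of the same length $N=\prod_{i=1}^{d}\binom{d}{i}$, and it lowers the bound for the exponent in the inequality from $(Nd+1)^{Nd^2+2}$ to $3N$.
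\end{abstract}

\section{Introduction}

Write $M_d(k)$ for the $d\times d$ matrices over a field $k$. If $k$ is a local field, such as $\R$, $\C$, $\mathbb{Q}_p$ or $\mathbb{F}_q((t))$, its absolute value has a unique extension to the algebraic closure $\overline{k}$. Each $A\in M_d(k)$ then has a spectral radius $\rho(A)$, the largest modulus of its eigenvalues. Rota and Strang \cite{rota} extended this notion to bounded sets $\mathcal{M}\subset M_d(\C)$ by defining the \textit{joint spectral radius}
\[
\mathfrak{R}(\mathcal{M})=\lim_{n\to\infty}\ \sup_{A_i\in\mathcal{M}}\|A_n\cdots A_1\|^{1/n}.
\]
Berger and Wang \cite{bw} showed that this growth rate can be read from eigenvalues.

\begin{teo}[Berger-Wang formula]\label{thm:bw}
Every bounded set $\mathcal{M}\subset M_d(\C)$ satisfies
\[
\mathfrak{R}(\mathcal{M})=\limsup_{n\to\infty}\ \sup_{A_i\in\mathcal{M}}\rho(A_n\cdots A_1)^{1/n}.
\]
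\end{teo}

Elsner \cite{elsner} found a geometric proof of this formula, and Morris \cite{morris} extended it to linear cocycles. Bochi \cite{bochi} deduced it from an inequality that involves only products of bounded length, and Breuillard \cite{breuillard} later proved that inequality with constants polynomial in $d$.

Bochi's inequality takes into account all the short products that can be formed from $\mathcal{M}$. Oreg\'on-Reyes \cite{or} discovered a version for one ordered product $A_n\cdots A_1$. It involves only the \textit{subproducts} $A_\beta A_{\beta-1}\cdots A_\alpha$, where $1\leq\alpha\leq\beta\leq n$, and he derived from it both Bochi's inequality and the finite dimensional case of Morris's theorem. In this note we give a short proof of his result, in the following form.

\begin{teo}\label{thm:main}
Given $d\geq1$, put
\begin{equation}\label{eq:Nr}
N=\prod_{i=1}^{d}\binom{d}{i},\qquad r=\prod_{i=1}^{d-1}\left(\binom{d}{i}+1\right).
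\end{equation}
For every local field $k$ and every submultiplicative norm $\|.\|$ on $M_d(k)$ there is $C=C(d,\|.\|)>1$ such that
\begin{equation}\label{eq:main}
\|A_n\cdots A_1\|\leq C\left(\prod_{i=1}^{n}\|A_i\|\right)\max_{1\leq\alpha\leq\beta\leq n}\left(\frac{\rho(A_\beta\cdots A_\alpha)}{\prod_{i=\alpha}^{\beta}\|A_i\|}\right)^{1/r}
\end{equation}
whenever $n\geq N$ and $A_1,\dots,A_n\in M_d(k)$. If some $A_i$ vanishes, both sides are read as $0$.
\end{teo}

The statement in \cite[Thm.~1.2]{or} is that \eqref{eq:main} holds for some $N\leq\prod_{i=1}^d\binom{d}{i}$ and some $r\leq(Nd+1)^{Nd^2+2}$. Theorem \ref{thm:main} contains it, because $\binom{d}{i}\geq d$ for $1\leq i<d$, and so
\[
r\leq(1+1/d)^{d-1}N<3N\leq(Nd+1)^{Nd^2+2}.
\]
For instance, when $d=3$ and $N=9$ we get $r=16$, where the earlier bound is $28^{83}$.

The only other proof that we know is the original one. It starts from the following algebraic statement \cite[Thm.~1.3]{or}.

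\begin{teo}\label{thm:nil}
Let $k$ be any field and let $N$ be as in \eqref{eq:Nr}. A product of $N$ matrices in $M_d(k)$ vanishes if all of its subproducts are nilpotent.
\end{teo}

In \cite{or}, an effective Nullstellensatz turns Theorem \ref{thm:nil} into a polynomial identity. Its multihomogeneous part is then extracted and estimated term by term. We need none of these steps. We prove the inequality directly, and Theorem \ref{thm:nil} comes out as the case of the trivial absolute value.

\paragraph{The method and its sources.} The proof rests on two observations. First, a long enough product is small as soon as the \textit{squares} of its subproducts are small (Lemma \ref{lem:squares}). Second, the $s\times s$ minors of a square $A^2$ are small as soon as $\rho(A)$ and the $(s+1)\times(s+1)$ minors of $A$ are small (Lemma \ref{lem:minors}). Together they let us descend from determinants to entries, one size of minors at a time.

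The descent through exterior powers, with $\binom{d}{s}$ blocks at step $s$, is taken from the proof of Theorem \ref{thm:nil} in \cite[Sec.~2]{or}, and our lemmas are quantitative replacements for the rank arguments used there. In particular, the case of Lemma \ref{lem:squares} in which all the squares vanish is implicit in \cite[Prop.~2.1]{or}. Related rank arguments are older: Jacob \cite{jacob} and Reutenauer \cite{reutenauer} located subproducts $Q$ with $\rank Q^2=\rank Q$ inside long products, the latter by means of exterior algebra. The nearly triangular matrix in Lemma \ref{lem:squares} is modeled on the triangular criterion for linear independence, familiar from the skew Bollob\'as theorem \cite{frankl}. What we add is a way to carry out the descent with error terms, under no hypothesis on ranks.

\paragraph{Organization of the paper.} Section \ref{sec:lemmas} contains the two lemmas, and Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:nil}. Section \ref{sec:remarks}, which is not needed for the proofs, discusses the constants $C$ and $N$.

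\section{Two determinant estimates}\label{sec:lemmas}

In this section $k$ is any field, and $|.|$ is any absolute value on $\overline{k}$. Let $\|A\|_0$ be the largest modulus of an entry of $A$. For $A\in M_d(k)$ we have $\rho(A)\leq d\|A\|_0$, as one sees from the largest coordinate of an eigenvector.

Both lemmas concern matrices with $\|.\|_0\leq K$ for a given number $K$. We write $x\lesssim y$ if $x\leq cy$, where $c$ depends only on $K$ and on the size of the matrices.

\begin{lema}\label{lem:squares}
If $B_1,\dots,B_m\in M_m(k)$ and $\|B_i\|_0\leq K$ for all $i$, then
\[
\|B_m\cdots B_1\|_0^{m+1}\lesssim\max_{1\leq\alpha\leq\beta\leq m}\|(B_\beta\cdots B_\alpha)^2\|_0.
\]
\end{lema}

\begin{proof}
Call the maximum $\eta$, and let $p$ be the $(a,b)$ entry of $B_m\cdots B_1$. For $0\leq i\leq m$, let $u_i$ be row $a$ of $B_m\cdots B_{i+1}$ and let $v_i$ be column $b$ of $B_i\cdots B_1$, an empty product being the identity. The $m+1$ vectors $v_j\in k^m$ are linearly dependent, so the matrix $G=(u_iv_j)_{0\leq i,j\leq m}$ is singular.

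All entries of $G$ have modulus $\lesssim1$, and its diagonal entries equal $p$. If $i<j$ and $Q=B_j\cdots B_{i+1}$, then $u_i=u_jQ$ and $v_j=Qv_i$, so that
\[
|u_iv_j|=|u_jQ^2v_i|\lesssim\eta.
\]
In the expansion of $\det G=0$, the identity permutation contributes $p^{m+1}$, and every other term has a factor from above the diagonal. Hence $|p|^{m+1}\lesssim\eta$.
\end{proof}

For $A\in M_d(k)$ and $I,J\subset\{1,\dots,d\}$, let $A_{IJ}$ be the submatrix with rows $I$ and columns $J$. The \textit{exterior power} $\Wedge^sA$ is the $\binom{d}{s}\times\binom{d}{s}$ matrix of the minors $a_{IJ}=\det A_{IJ}$ with $\#I=\#J=s$. Thus $\Wedge^1A=A$ and $\Wedge^dA=\det A$. We use two standard facts: the Cauchy-Binet formula $\Wedge^s(AB)=(\Wedge^sA)(\Wedge^sB)$, and that $\Tr\Wedge^sA$ is the $s$-th elementary symmetric function of the eigenvalues of $A$.

If $\rank A\leq s$, then $\Wedge^sA$ has rank at most one, and therefore $(\Wedge^sA)^2=(\Tr\Wedge^sA)\,\Wedge^sA$. The next proof bounds the error in this classical identity for a general $A$.

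\begin{lema}\label{lem:minors}
If $A\in M_d(k)$, $\|A\|_0\leq K$ and $1\leq s<d$, then
\[
\|\Wedge^s(A^2)\|_0\lesssim\rho(A)+\|\Wedge^{s+1}A\|_0.
\]
\end{lema}

\begin{proof}
For index sets $I,J,L$ of size $s$, consider the $2s\times2s$ matrices
\[
X=\begin{pmatrix}A_{IJ}&A_{IL}\\A_{LJ}&0\end{pmatrix},\qquad
Y=\begin{pmatrix}A_{IJ}&0\\A_{LJ}&-A_{LL}\end{pmatrix},\qquad
Z=\begin{pmatrix}A_{IJ}&A_{IL}\\A_{LJ}&A_{LL}\end{pmatrix}.
\]
They have the same first $s$ columns, and each of the last $s$ columns of $X$ is the sum of the corresponding columns of $Y$ and $Z$. By multilinearity, $\det X-\det Y$ is a sum of $2^s-1$ determinants, each with at least $s+1$ columns from $Z$. Apply the Laplace expansion along $s+1$ of those columns. Every minor of $Z$ of order $s+1$ either repeats a row or column of $A$, and so vanishes, or is a minor of $A$ up to sign. It follows that $|\det X-\det Y|\lesssim\|\Wedge^{s+1}A\|_0$.

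Since $\det X=(-1)^sa_{IL}a_{LJ}$ and $\det Y=(-1)^sa_{IJ}a_{LL}$, summing over $L$ gives
\[
\Big|\sum_La_{IL}a_{LJ}-a_{IJ}\Tr\Wedge^sA\Big|\lesssim\|\Wedge^{s+1}A\|_0.
\]
The sum on the left is the $(I,J)$ entry of $\Wedge^s(A^2)$. Finally, $|a_{IJ}|\lesssim1$ and $|\Tr\Wedge^sA|\leq\binom{d}{s}\rho(A)^s\lesssim\rho(A)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:nil}}\label{sec:proof}

Both theorems follow from one normalized statement, in which $k$ and $|.|$ are still arbitrary and $N,r$ are given by \eqref{eq:Nr}.

\begin{prop}\label{prop:core}
There is $c=c(d)>1$ with the following property. If $A_1,\dots,A_N\in M_d(k)$ satisfy $\|A_i\|_0\leq1$, and $\epsilon$ is the largest spectral radius of a subproduct of $A_N\cdots A_1$, then
\[
\|A_N\cdots A_1\|_0\leq c\,\epsilon^{1/r}.
\]
\end{prop}

\begin{proof}
The entries of the subproducts and of their exterior powers are bounded in terms of $d$. So $\epsilon\lesssim1$, and all implied constants below depend only on $d$. For $1\leq s\leq d$ put
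\[
N_s=\prod_{i=s}^{d-1}\binom{d}{i},\qquad r_s=\prod_{i=s}^{d-1}\left(\binom{d}{i}+1\right),
\]
and let $\delta_s$ be the maximum of $\|\Wedge^sP\|_0$ over the subproducts $P$ with at least $N_s$ factors. We show by descending induction that $\delta_s^{r_s}\lesssim\epsilon$. The case $s=1$ is the proposition.

For $s=d$ we have $r_d=1$ and $|\det P|\leq\epsilon^d\lesssim\epsilon$. Now let $s<d$ and $m=\binom{d}{s}$. A subproduct $P$ with at least $N_s=mN_{s+1}$ factors can be cut into consecutive blocks, $P=P_m\cdots P_1$, each with at least $N_{s+1}$ factors. Apply Lemma \ref{lem:squares} to the $m\times m$ matrices $\Wedge^sP_i$, and then apply Lemma \ref{lem:minors}. This gives
\begin{equation}\label{eq:step}
\|\Wedge^sP\|_0^{m+1}\lesssim\max_Q\|\Wedge^s(Q^2)\|_0\lesssim\max_Q\big(\rho(Q)+\|\Wedge^{s+1}Q\|_0\big),
\end{equation}
where $Q$ runs over the products $P_\beta\cdots P_\alpha$. Each $Q$ is a subproduct with at least $N_{s+1}$ factors, so $\delta_s^{m+1}\lesssim\epsilon+\delta_{s+1}$. Raising to the power $r_{s+1}$ and using the inductive hypothesis, we get
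\[
\delta_s^{r_s}\lesssim\epsilon^{r_{s+1}}+\delta_{s+1}^{r_{s+1}}\lesssim\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that no $A_i$ is zero. We may also assume that $n=N$, because $\|A_n\cdots A_1\|\leq\|A_N\cdots A_1\|\prod_{i>N}\|A_i\|$ and the maximum in \eqref{eq:main} can only grow with $n$. Multiplying one $A_i$ by $t\in k^\times$ multiplies both sides of \eqref{eq:main} by $|t|$. So, after dividing each $A_i$ by an entry of largest modulus, we have $\|A_i\|_0=1$.

Any two norms on a finite dimensional space over a local field are equivalent \cite[XII.2, Prop.~2.2]{lang}. Choose $D\geq1$ with $D^{-1}\|.\|_0\leq\|.\|\leq D\|.\|_0$. By Proposition \ref{prop:core}, the left side of \eqref{eq:main} is at most $Dc\,\epsilon^{1/r}$. Since $D^{-1}\leq\|A_i\|\leq D$, the right side is at least $CD^{-2N}\epsilon^{1/r}$. Hence $C=cD^{2N+1}$ works.
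\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Give $\overline{k}$ the trivial absolute value, $|x|=1$ for $x\neq0$. Then $\|A\|_0\leq1$ for every matrix $A$, and Proposition \ref{prop:core} applies with $\epsilon=0$.
\end{proof}

\section{Remarks on the constants}\label{sec:remarks}

\subsection{The case of operator norms}

To obtain Bochi's inequality and Theorem \ref{thm:bw}, Oreg\'on-Reyes uses that $C$ can be chosen uniformly over all operator norms on $M_d(\C)$ \cite[Prop.~4.2]{or}. This also follows from the proof above.

\begin{prop}
If $k=\R$ or $\C$ and $\|.\|$ is the operator norm of a norm on $k^d$, then the constant $C$ in Theorem \ref{thm:main} can be chosen to depend only on $d$.
\end{prop}

\begin{proof}
Take an Auerbach basis, that is, $d$ unit vectors whose determinant has maximal modulus. By Cramer's rule, the coordinates of any vector $v$ in this basis have modulus at most $\|v\|$. Writing matrices in this basis, we get $\|A\|_0\leq\|A\|\leq d^2\|A\|_0$. So we can take $D=d^2$ in the proof of Theorem \ref{thm:main}.
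\end{proof}

\subsection{Shorter products in characteristic zero}

The length in \eqref{eq:Nr} is $e^{\Theta(d^2)}$. In characteristic zero, a variant of the same argument reduces it to $e^{O(d\log d)}$.

\begin{prop}
If $k$ has characteristic zero, then Theorems \ref{thm:main} and \ref{thm:nil} also hold with $N=d^{d-1}(d-1)!$ and $r=\prod_{s=1}^{d-1}(ds+1)$.
\end{prop}

\begin{proof}
We allow the implied constants to depend on the absolute value as well. It is enough to prove the inequality between the outer terms of \eqref{eq:step} for $m=ds$, since Section \ref{sec:proof} then applies with $ds$ in place of $\binom{d}{s}$.

Fix $I,J$ of size $s$ and let $M=P_{IJ}$. For $0\leq i\leq m$, let $U_i$ consist of the rows $I$ of $P_m\cdots P_{i+1}$, and let $V_i$ consist of the columns $J$ of $P_i\cdots P_1$. Put $g_{ij}=\Tr(\adj(M)U_iV_j)$, where $\adj(M)$ is the adjugate of $M$. The $m+1$ matrices $V_j$ lie in a space of dimension $ds=m$, so the matrix $(g_{ij})$ is singular. Its diagonal entries equal $s\det M$.

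If $i<j$ and $Q=P_j\cdots P_{i+1}$, then $M=U_jQV_i$ and $U_iV_j=U_jQ^2V_i$. Let $e_1,\dots,e_d$ be the standard basis of $k^d$. The formula $\det\left(\begin{smallmatrix}M&x\\y&z\end{smallmatrix}\right)=z\det M-y\adj(M)x$ gives
\[
\sum_{\ell=1}^{d}\det\left[\begin{pmatrix}U_j\\e_\ell^{T}\end{pmatrix}Q\begin{pmatrix}V_i&e_\ell\end{pmatrix}\right]=(\Tr Q)\det M-g_{ij}.
\]
By Cauchy-Binet, the left side has modulus $\lesssim\|\Wedge^{s+1}Q\|_0$. Hence $|g_{ij}|\lesssim\rho(Q)+\|\Wedge^{s+1}Q\|_0$. Expanding $\det(g_{ij})=0$ as in Lemma \ref{lem:squares}, we obtain
\[
|s\det M|^{m+1}\lesssim\max_Q\big(\rho(Q)+\|\Wedge^{s+1}Q\|_0\big).
\]
Since $s\neq0$ in $k$, this is the required bound for the $(I,J)$ entry of $\Wedge^sP$.
\end{proof}

\begin{obs}
The Nullstellensatz argument has one feature that ours lacks. It shows that any length for which Theorem \ref{thm:nil} holds over $\overline{k}$ also works in \eqref{eq:main}, for some exponent. For example, it gives $N=5$ when $d=3$, by \cite[Prop.~2.4]{or}. We do not recover this refinement.
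\end{obs}

\end{document}
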